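# Mad families, measurability and the complement of a Cohen real

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of a theorem of Horowitz and Shelah: relative to an inaccessible cardinal, $ZF+DC$ is consistent with the existence of a mad family together with the $\mathbb Q$-measurability of all sets of reals, for every sufficiently absolute $\omega^\omega$-bounding forcing notion $\mathbb Q$. The amalgamation of forcing notions is replaced by the fact that complementation preserves Baire category.

## Introduction

A mad family is an infinite maximal almost disjoint family of infinite subsets of $\omega$. In Solovay's model [So] every set of reals is Lebesgue measurable, and by Törnquist [To] that model has no mad families. Horowitz and Shelah [HwSh] showed that the first property does not imply the second. From an inaccessible cardinal they obtained a model of $ZF+DC$ with a mad family in which all sets of reals are measurable with respect to every sufficiently absolute $\omega^\omega$-bounding forcing notion. They force with pairs consisting of a small forcing notion and a set of names, and then with the generic union of these forcing notions. The bulk of their proof is an amalgamation theorem for such pairs.

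Larson and Zapletal [LZ1] added an "improved" mad family by countable approximations, assuming a proper class of Woodin cardinals, and proved in [LZ2] that all sets of reals in the resulting model are Lebesgue measurable. In [LZ3] they treat forcing of this kind over Solovay's model by means of weak balance. This is again an amalgamation property: given names for two conditions, in two arbitrary forcing notions, one constructs a pair of generic filters under which the conditions become compatible.

Our goal is to prove the theorem of [HwSh] without amalgamating forcing notions or generic filters. After the Levy collapse we force with countable approximations to a mad family. Two extensions of a condition $p$ are compatible as soon as one of them leaves some set $e\subseteq\omega$ "free" and the other leaves $\omega\setminus e$ free. So if $J(\theta)$ is the collection of sets left free by extensions of $p$ forcing $\theta$, then $J(\theta)$ and $J(\neg\theta)$ cannot both be comeager. On the other hand, by Solovay's analysis, a single Cohen real in $J(\theta)$ makes it comeager. The only construction needed is that of this one Cohen real, and it involves no names.

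Remark: The requirement that finite unions of new members of the family have long gaps comes from [HwSh] and [LZ1], and our partial order is a variant of the one in [LZ1]. The use of complements is modelled on the category version of Sierpiński's argument [Si] that free ultrafilters are nonmeasurable. Claim 9 is a relative of the characterization of meager filters by intervals [Ta], and of the connection between hyperimmunity and weak genericity [Ku]. Our contribution is the use of these classical ideas in place of amalgamation (Definition 7 to Claim 11). Beyond textbook forcing, the proof of the main theorem quotes only Fact 2.

## The main result

**Hypothesis 1:** $\kappa$ is inaccessible in $V$, and $G\subseteq Col(\omega,<\kappa)$ is generic over $V$. We work in $V[G]$ unless we say otherwise.

Reals are elements of $\omega^\omega$, and subsets of $\omega$ are identified with their characteristic functions. We write $\le_T$ for Turing reducibility and $\oplus$ for the join. "Dominates" means "eventually dominates". A set is *$s$-definable* if it is definable in $V[G]$ from the real $s$ and ordinals. A real $r$ is *bounded over* $V[s]$ if every real of $V[s,r]$ is dominated by a real of $V[s]$.

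**Fact 2 ([So]):** Let $s$ be a real and let $Y$ be an $s$-definable set of reals.

a. $\kappa=\omega_1^{V[G]}$ is inaccessible in $V[s]$. In particular, $V[s]$ has only countably many reals and sets of reals. So the Cohen reals over $V[s]$ form a comeager set, and the random reals over $V[s]$ form a conull set.

b. There is a formula $\psi$ with ordinal parameters such that for every real $r$, $r\in Y$ iff $V[s,r]\models\psi(s,r)$.

c. If $Y\subseteq 2^\omega$, then $Y$ is Lebesgue measurable.

**Observation 3:** If $J\subseteq\mathcal P(\omega)$ is $s$-definable, is closed under finite changes and contains a Cohen real over $V[s]$, then $J$ is comeager.

**Proof:** Take $\psi$ for $J$ as in Fact 2(b). Over $V[s]$, some $\sigma\in2^{<\omega}$ forces that the Cohen real satisfies $\psi$. Every Cohen real over $V[s]$ has a finite modification extending $\sigma$, which is again Cohen over $V[s]$. Hence all Cohen reals over $V[s]$ are in $J$. $\square$

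**Definition 4:** a. For a real $z$, a set $x\subseteq\omega$ is *$z$-sparse* if for every real $f\le_T z$ there are infinitely many $m$ with $x\cap[m,f(m))=\emptyset$. Note that a set almost contained in a $z$-sparse set is $z$-sparse.

b. $\mathbb P$ is the set of pairs $p=(A_p,z_p)$, where $z_p$ is a real and $A_p$ is an infinite almost disjoint family of infinite subsets of $\omega$, each recursive in $z_p$. In particular, $A_p$ is countable.

c. $q$ *extends* $p$ if $A_p\subseteq A_q$, $z_p\le_T z_q$, and every finite union of members of $A_q\setminus A_p$ is $z_p$-sparse.

d. $\dot{\mathcal A}$ is the name for the union of the $A_p$ with $p$ in the generic filter.

**Observation 5:** $\mathbb P$ is a $\sigma$-closed preorder, and so adds no reals.

**Proof:** For transitivity it suffices to show that if $x,z\le_T w$, $x$ is $z$-sparse and $y$ is $w$-sparse, then $x\cup y$ is $z$-sparse. Given $f\le_T z$, let $m(k)$ be the least $m\ge k$ such that $x$ misses $[m,f(m))$. The function $k\mapsto f(m(k))$ is recursive in $w$, so $y$ misses $[k,f(m(k)))$ for infinitely many $k$. For these $k$, the set $x\cup y$ misses $[m(k),f(m(k)))$.

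If $p_{n+1}$ extends $p_n$ for every $n$, then $(\bigcup_nA_{p_n},\bigoplus_nz_{p_n})$ extends every $p_n$, since each finite subset of the union lies in a single $A_{p_k}$. $\square$

**Observation 6:** $\mathbb P$ forces that $\dot{\mathcal A}$ is a mad family.

**Proof:** Only maximality needs an argument. Let $p\in\mathbb P$, and suppose that an infinite set $x$ is almost disjoint from every member of $A_p$. Let $h$ dominate all functions recursive in $z_p$. Choose $y=\{k_0<k_1<\cdots\}\subseteq x$ with $k_{n+1}\ge h(k_n+1)$. Then $y$ is $z_p$-sparse, so $(A_p\cup\{y\},z_p\oplus y)$ extends $p$. Since $\mathbb P$ adds no reals, maximality follows by density. $\square$

**Definition 7:** Let $q$ extend $p$. A set $e\subseteq\omega$ is *free for $q$ over $p$* if $e$ is $z_q$-sparse and has finite intersection with every member of $A_q\setminus A_p$.

**Claim 8:** If $e$ is free for $q_0$ over $p$ and $\omega\setminus e$ is free for $q_1$ over $p$, then $q_0$ and $q_1$ are compatible.

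**Proof:** The members of $A_{q_1}\setminus A_p$ are almost contained in $e$, and those of $A_{q_0}\setminus A_p$ are almost contained in $\omega\setminus e$. Hence $q=(A_{q_0}\cup A_{q_1},z_{q_0}\oplus z_{q_1})$ is a condition. A finite union of members of $A_q\setminus A_{q_0}$ is almost contained in the $z_{q_0}$-sparse set $e$, so $q$ extends $q_0$. By symmetry, $q$ extends $q_1$. $\square$

**Claim 9:** Let $q$ extend $p$ and let $s$ be a real. Suppose that some $d\le_T z_p$ dominates all reals of $V[s]$. Then some Cohen real over $V[s]$ is free for $q$ over $p$.

**Proof:** Let $(b_n:n<\omega)$ list $(A_q\setminus A_p)\cup\{\emptyset\}$, possibly with repetitions. Let $(D_n:n<\omega)$ list the dense subsets of $2^{<\omega}$ in $V[s]$, and let $h$ dominate all functions recursive in $z_q$. We define an increasing sequence of strings $\sigma_n\in2^{<\omega}$, starting with the empty string.

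Suppose that $\sigma_n$ is given. For each $m>|\sigma_n|$, pad $\sigma_n$ with zeros to length $m$, and let $\tau_m$ be the first extension of the result that lies in $D_n$ (in a fixed recursive enumeration of $2^{<\omega}$). The function $m\mapsto|\tau_m|$ is in $V[s]$, so $d$ dominates it. As $b_0\cup\dots\cup b_n$ is $z_p$-sparse, there is $m>|\sigma_n|$ such that
$$(b_0\cup\dots\cup b_n)\cap[m,|\tau_m|)=\emptyset .$$
Let $\sigma_{n+1}$ be $\tau_m$ followed by $h(|\tau_m|)$ zeros.

Let $e$ have characteristic function $\bigcup_n\sigma_n$. It has an initial segment in each $D_n$, so it is Cohen over $V[s]$. It misses $[k,h(k))$ for infinitely many $k$, so it is $z_q$-sparse. From step $n$ on, no element of $b_n$ is put into $e$, so $e\cap b_n$ is finite. $\square$

**Definition 10:** Let $H\subseteq\mathbb P$ be generic over $V[G]$, and let $\mathcal A=\dot{\mathcal A}[H]$. Let $N$ be the class of sets hereditarily definable in $V[G][H]$ from reals, ordinals and $\mathcal A$. The models $V[G]$, $N$ and $V[G][H]$ have the same reals.

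**Claim 11:** Let $X\in N$ be a set of reals and let $t_0$ be a real. There are a real $t\ge_T t_0$ and a $t$-definable set $Y$ such that, for every $r$ bounded over $V[t]$, $r\in X$ iff $r\in Y$.

**Proof:** Fix a definition of $X$ from a real $a$, ordinals and $\mathcal A$. Let $\varphi(r)$ be the sentence of the forcing language saying that $r$ satisfies this definition, with $\dot{\mathcal A}$ in place of $\mathcal A$. Work in $V[G]$ and let $p\in\mathbb P$. By genericity, it suffices to find $t$, $Y$ and an extension $p^*$ of $p$ such that, for every $r$ bounded over $V[t]$, $p^*$ forces $\varphi(r)$ if $r\in Y$ and forces $\neg\varphi(r)$ otherwise.

Let $t$ compute $t_0$, $a$, $z_p$ and an enumeration of $A_p$. Let $d$ dominate all reals of $V[t]$, and put $p^*=(A_p,z_p\oplus d)$. For a real $r$ and $\theta\in\{\varphi(r),\neg\varphi(r)\}$, let
$$J(\theta)=\{e\subseteq\omega: e\text{ is free for $q$ over $p$, for some $q$ extending $p$ with }q\Vdash\theta\}.$$
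This set is closed under finite changes. It is $(t\oplus r)$-definable, uniformly in $r$, because $\mathbb P$ and $\dot{\mathcal A}$ are definable without parameters and $d$ is not mentioned. Hence
$$Y=\{r: J(\varphi(r))\text{ is comeager}\}$$
is $t$-definable.

Subclaim 1: $J(\varphi(r))$ and $J(\neg\varphi(r))$ are not both comeager.

Proof: Otherwise, as complementation is a homeomorphism of $\mathcal P(\omega)$, there is $e\in J(\varphi(r))$ with $\omega\setminus e\in J(\neg\varphi(r))$. By Claim 8, two compatible conditions force contradictory statements.

Subclaim 2: If $r$ is bounded over $V[t]$ and some extension $q$ of $p^*$ forces $\theta$, then $J(\theta)$ is comeager.

Proof: As $r$ is bounded over $V[t]$, $d$ dominates all reals of $V[t,r]$. By Claim 9, some Cohen real over $V[t,r]$ is free for $q$ over $p^*$. Since $A_{p^*}=A_p$, it is free for $q$ over $p$, and so it belongs to $J(\theta)$. Now apply Observation 3.

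Let $r$ be bounded over $V[t]$. If $r\in Y$, then by the two subclaims no extension of $p^*$ forces $\neg\varphi(r)$. If $r\notin Y$, then by Subclaim 2 no extension of $p^*$ forces $\varphi(r)$. So $p^*$ is as required. $\square$

What remains is Solovay's argument. In [HwSh] the terms "$\mathbb Q$-measurable" and "sufficiently absolute" are left informal. For the first we use the standard definition (see [Ik]), and for the second we state what Solovay's argument uses. Claim 11 does not depend on either convention.

**Definition 12:** a. A *tree forcing* is a set $\mathbb Q$ of nonempty subtrees of $\omega^{<\omega}$ without terminal nodes, smaller trees being stronger, such that $T_u=\{v\in T:v\subseteq u\text{ or }u\subseteq v\}\in\mathbb Q$ whenever $u\in T\in\mathbb Q$. The set of branches of $T$ is denoted by $[T]$.

b. A set of reals $Z$ is *$\mathbb Q$-null* if every $T\in\mathbb Q$ has an extension $S$ with $[S]\cap Z=\emptyset$. It is *$\mathbb Q$-small* if it is a countable union of $\mathbb Q$-null sets. A set $X$ is *$\mathbb Q$-measurable* if every $T\in\mathbb Q$ has an extension $S$ such that $[S]\cap X$ or $[S]\setminus X$ is $\mathbb Q$-small.

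c. A tree forcing $\mathbb Q\in N$ is a *sufficiently absolute $\omega^\omega$-bounding* forcing if the following hold for every real $t$ that computes a certain fixed real (the parameter of $\mathbb Q$):

1. $\mathbb Q_t=\mathbb Q\cap V[t]$ belongs to $V[t]$ and is $\omega^\omega$-bounding there.
2. Every $T\in\mathbb Q_t$ has an extension $S\in\mathbb Q$ such that each dense subset of $\mathbb Q_t$ lying in $V[t]$ is predense below $S$ in $\mathbb Q$.

Clause (c) covers all tree forcings that are Suslin ccc or Suslin proper [JuSh], and $\omega^\omega$-bounding, in the models concerned. Examples are random, Sacks and Silver forcing. In the ccc case $S=T$ witnesses (2). In the proper case one takes a generic condition over the countable model $H(\lambda)^{V[t]}$, for a large enough regular $\lambda<\kappa$.

**Theorem 13:** a. $N\models ZF+DC+$ "there is a mad family".

b. In $N$, every set of reals is Lebesgue measurable.

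c. In $N$, every set of reals is $\mathbb Q$-measurable, for every sufficiently absolute $\omega^\omega$-bounding $\mathbb Q$.

**Proof:** a. The family $\mathcal A\in N$ is mad by Observation 6. That $N\models ZF+DC$ is standard, and we recall the argument for $DC$. In $V[G][H]$ there is a map $\Phi$ from $Ord\times\omega^\omega$ onto $N$ which is definable from $\mathcal A$. Let $R\in N$ be a relation on a set each of whose points has an $R$-successor, and let $x_0$ be one of these points. Given $x_n$, choose a real $s_n$ such that $x_n\mathrel R\Phi(\alpha,s_n)$ for some $\alpha$, and let $x_{n+1}=\Phi(\alpha,s_n)$ for the least such $\alpha$. The sequence $(x_n:n<\omega)$ is definable from $R$, $x_0$, $\mathcal A$ and $\bigoplus_ns_n$, so it is in $N$.

b. Given $X\subseteq2^\omega$ in $N$, take $t$ and $Y$ as in Claim 11. Almost every $r\in2^\omega$ is random over $V[t]$, and hence bounded over $V[t]$. By Fact 2(c) applied to $Y\cap2^\omega$, the set $X$ agrees with a Borel set outside a Borel null set. Both Borel sets have codes in $N$.

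c. Let $X\in N$ be a set of reals and let $T\in\mathbb Q$. Take $t$ and $Y$ as in Claim 11, with $t$ computing $T$ and the parameter of $\mathbb Q$. Take $\psi$ for $Y$ as in Fact 2(b). In $V[t]$, choose $T'\subseteq T$ in $\mathbb Q_t$ deciding $\psi(t,\dot r)$, where $\dot r$ names the unique common branch of the trees in the generic filter. Let $S\subseteq T'$ be as in Definition 12(c)(2).

For each dense $D\subseteq\mathbb Q_t$ in $V[t]$, the set $Z_D=[S]\setminus\bigcup_{U\in D}[U]$ is $\mathbb Q$-null. Indeed, let $R\in\mathbb Q$. If there is $u\in R\setminus S$, then $[R_u]$ misses $[S]$. Otherwise $R\subseteq S$, so $R$ has a common extension with some $U\in D$. There are countably many such $D$, all coded by one real. So the union $Z$ of the sets $Z_D$ is Borel and $\mathbb Q$-small in $N$.

Let $r\in[S]\setminus Z$ and $K=\{U\in\mathbb Q_t:r\in[U]\}$. Then $K$ contains $T'$ and meets every dense subset of $\mathbb Q_t$ in $V[t]$. It is also a filter. To see this, let $U,U'\in K$. The trees $R\in\mathbb Q_t$ such that either $R\subseteq U\cap U'$, or $R=R_u$ for some $u\in R\setminus(U\cap U')$, form a dense set in $V[t]$, and no tree of the second kind is in $K$.

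Thus $K$ is generic over $V[t]$, $\dot r[K]=r$ and $V[t][K]=V[t,r]$. By Definition 12(c)(1), $r$ is bounded over $V[t]$. Therefore
$$r\in X\iff r\in Y\iff V[t,r]\models\psi(t,r)\iff T'\Vdash\psi(t,\dot r).$$
The last statement does not depend on $r$. So one of $[S]\cap X$ and $[S]\setminus X$ is contained in $Z$. $\square$

**Remark:** Measurability is sometimes taken in the strict sense that every $T$ has an extension $S$ with $[S]\subseteq X$ or $[S]\cap X=\emptyset$. Theorem 13(c) holds in this sense too, under the necessary assumption that Borel sets are measurable in this sense. Applying that assumption to $Z$ below $S$, we only need to know that no $[S']$ with $S'\in\mathbb Q$ is covered by countably many $\mathbb Q$-null sets $Z_n$. For this, choose conditions $S'\supseteq R^0\supseteq R^1\supseteq\cdots$ such that $[R^n]$ misses $Z_n$ and $R^n$ has a single node of length $n$. The union of these nodes is a branch of every $R^n$.

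As in [HwSh], the theorem answers a question of Henle, Mathias and Woodin [HMW].

**Corollary 14:** Relative to an inaccessible cardinal, $ZF+DC+$ "there is a mad family" does not prove that $\omega_1$ injects into the reals.

**Proof:** By [Sh176], in $ZF+DC$ such an injection yields a set that is not Lebesgue measurable. So there is no such injection in $N$. $\square$

## On Enayat's question

Let $WCH$ be the statement that every uncountable set of reals is in bijection with the set of all reals. It holds in Solovay's model. Answering a question of Enayat [En], Horowitz and Shelah used a second application of amalgamation to show that it does not follow from the Lebesgue measurability of all sets of reals. In $N$ a density argument is enough.

**Theorem 15:** $N\models\neg WCH$.

**Proof:** Being mad, $\mathcal A$ is uncountable. Suppose that $F:2^\omega\to\mathcal A$ is an injection in $N$. By Theorem 13(b) and Lusin's theorem, $F$ is continuous on a compact set of positive measure. So $\mathcal A$ contains an uncountable compact set $C$, and $C\in V[G]$ because it is coded by a real.

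Given $p\in\mathbb P$, choose $x\in C\setminus A_p$. If $x$ has infinite intersection with a member of $A_p$, then $p$ forces $x\notin\dot{\mathcal A}$. Otherwise, the proof of Observation 6 gives an extension of $p$ that puts an infinite proper subset of $x$ into $\dot{\mathcal A}$, and hence forces $x\notin\dot{\mathcal A}$. By density $C\not\subseteq\mathcal A$, a contradiction. $\square$
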